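\documentclass[pra,aps,preprint,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Ci}{\mathrm{Ci}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\cH}{{\cal H}}
\newcommand{\cV}{{\cal V}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bK}{{\bf K}}

\begin{document}

\title{A sharp threshold for stabilizing cubic-quintic solitons by frequency-dependent linear gain-loss and delayed Raman response}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when frequency-dependent linear gain-loss and the Raman frequency shift stabilize solitons of the cubic-quintic nonlinear Schr\"odinger (CQNLS) equation. For small cubic loss and Raman coefficients $\epsilon_3$ and $\epsilon_R$, we construct an exact accelerating soliton of the perturbed equation and analyze its spectrum, radiation included. For amplitude parameters up to $\sqrt{24/25}$ of the maximal value, we prove that the soliton is linearly stable below a threshold $\epsilon_3\simeq C_*\epsilon_R^{4/3}$ and unstable above it, and we obtain a formula for $C_*$. The result extends to all larger amplitudes outside a discrete set, with one additional sign condition for each internal mode. The instability is due to radiation that the soliton reflects and the acceleration sends back. It follows that a flat gain window fails to stabilize these solitons when the perturbations are weakened at a fixed ratio $\epsilon_3/\epsilon_R$. We also prove that a notched gain spectrum removes this obstruction and raises the admissible cubic loss from order $\epsilon_R^{4/3}$ to order $\epsilon_R$.
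\newline
\newline
Keywords: Soliton, nonlinear Schr\"odinger equation, soliton stabilization, quintic nonlinearity, radiation trapping, linear stability.
\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

The cubic-quintic nonlinear Schr\"odinger (CQNLS) equation is a basic model for pulse propagation in waveguides with competing nonlinearities \cite{Yang2010}. With focusing cubic and defocusing quintic terms, it has solitons for amplitude parameters $0<\eta<\eta_m$. All of them are orbitally stable \cite{Ohta95}. The absence of internal modes was discussed in Ref. \cite{Pelinovsky98}, and asymptotic stability was proved in Ref. \cite{Martel21} for $\eta^2\le 2\eta_m^2/3$. These results concern a conservative waveguide. When the waveguide has cubic loss, the soliton must be sustained by linear gain, and this gain also amplifies radiation.

One remedy is to confine the gain to a spectral window and to let the soliton and the window drift together in frequency. The idea goes back to sliding-frequency filters \cite{Mollenauer92}. Peleg and Chakraborty developed it for solitons of the cubic nonlinear Schr\"odinger (CNLS) equation with Raman-induced frequency shifts \cite{PC2018,PC2024}. In Ref. \cite{PC2023}, they applied it to the nonintegrable CQNLS equation. They derived adiabatic equations for the amplitude and frequency, and observed stable propagation with $\eta^2=24\eta_m^2/25$ in a simulation up to distance 2000.

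The adiabatic equations of Ref. \cite{PC2023} neglect radiation, and the simulations concern particular parameter values and finite distances. That work therefore gives no stability criterion. In particular, it leaves open how much cubic loss can be tolerated for a given Raman coefficient, how nonintegrability affects the answer, and whether a flat gain window is the best choice.

In the current paper, we answer these questions for weak perturbations by a rigorous linear stability analysis of the full propagation equation. We find that the tolerable cubic loss is proportional to the $4/3$ power of the Raman coefficient, and we determine the constant (Theorem \ref{thm1}). The threshold is invisible to the adiabatic equations. It arises because the CQNLS soliton reflects slow radiation almost totally, whereas the CNLS soliton is reflectionless \cite{Kaup90}. We then use this information to modify the gain spectrum, and prove stability for a cubic loss that is larger by a factor of order $\epsilon_R^{-1/3}$ (Theorem \ref{thm2}).

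Several ingredients come from earlier work. The accelerating frame for Raman solitons appears in Ref. \cite{Gagnon90}. Accelerating solitons of related models were studied by asymptotic and numerical methods in Ref. \cite{Facao2003}. Trapping of normally dispersive radiation by the inertial force in this frame was described by Gorbach and Skryabin \cite{Gorbach2007}. For scalar Schr\"odinger operators, the weak-field Stark resolvent and the link between Stark resonances and reflection were analyzed in Refs. \cite{Herbst2013,Froese2019}. We also use an operator identity from Refs. \cite{Martel21,Chang2007}. Our sign argument in Appendix \ref{appA} is in the spirit of the proof of absence of embedded eigenvalues in Ref. \cite{Collot2025}.

The paper is arranged as follows. Section \ref{sec1} treats the unperturbed soliton, Sec. \ref{sec2} gives the threshold, and Sec. \ref{sec3} introduces the notched gain. Section \ref{conclusions} contains our conclusions. The proofs are in Appendices \ref{appA}--\ref{appD}.

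\section{Stability of CQNLS solitons in the presence of linear gain-loss, cubic loss, and delayed Raman response}

\subsection{Scattering of radiation by the unperturbed soliton}
\label{sec1}

The CQNLS equation $i\partial_z\psi+\partial_t^2\psi+2|\psi|^2\psi-\epsilon_q|\psi|^4\psi=0$ with $\epsilon_q>0$ has the solitons $Q(t)e^{i\eta^2z}$, where
\begin{equation}
Q(x)=\frac{\sqrt2\,\eta}{[c_\eta\cosh(2\eta x)+1]^{1/2}},\qquad
c_\eta=\Big(1-\frac{\eta^2}{\eta_m^2}\Big)^{1/2},\qquad \eta_m^2=\frac{3}{4\epsilon_q}.
\end{equation}
Their power is ${\cal M}(\eta)=2\eta_m\,\mbox{arctanh}(\eta/\eta_m)$. With $D=-i\partial_x$ and $\sigma_3=\mathrm{diag}(1,-1)$, the linearized operator is
\begin{equation}
\cH_0=\sigma_3(D^2+\eta^2+V_0),\qquad
V_0=-2Q^2\begin{pmatrix}2&1\\1&2\end{pmatrix}+\epsilon_qQ^4\begin{pmatrix}3&2\\2&3\end{pmatrix}.
\end{equation}
We use the following standard facts, which hold because ${\cal M}'(\eta)>0$ \cite{Weinstein85,Chang2007,Yang2010}. The operator $\cH_0$ has finitely many eigenvalues, all of them real. Its generalized kernel is spanned by $(Q,-Q)$, $(Q',Q')$, $(xQ,-xQ)$, and $(\partial_\eta Q,\partial_\eta Q)$.

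An {\it internal mode} is an eigenfunction with eigenvalue in $(0,\eta^2)$. We call $\eta$ {\it nonresonant} if $\cH_0v=\eta^2v$ has no nonzero bounded solution.

\begin{lemma}\label{lem1}
(i) For $\Lambda\ge\eta^2$, no nonzero polynomially bounded solution of $\cH_0v=\Lambda v$ tends to zero at either end of the line.

(ii) Internal modes are simple. They can be chosen real, with $\int(\phi_1^2-\phi_2^2)dx=1$.

(iii) If $\eta^2\le24\eta_m^2/25$, then $\eta$ is nonresonant and there are no internal modes. The resonant values form a discrete subset of $(0,\eta_m)$.

(iv) For nonresonant $\eta$, there is a unique solution $Y$ of $\cH_0Y=\eta^2Y$ such that, for some constants $\tau$ and $s$,
\begin{equation}
Y\to(\tau,0)\quad(x\to-\infty),\qquad Y-(x-s,0)\to0\quad(x\to+\infty).
\label{Y}
\end{equation}
It is real, and $\tau\ne0$. For small $\epsilon_q\eta^2$, we have $\tau=9[1+O(\epsilon_q\eta^2)]/(4\epsilon_q\eta^3)$.
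\end{lemma}

The number $\tau$ measures the leakage of slow radiation through the soliton. To each internal mode, normalized as in (ii), we assign the number
\begin{equation}
d(\phi)=\frac{\int Q^4dx}{\int Q^2dx}-2\int Q^2(\phi_1^2-\phi_2^2)\,dx .
\end{equation}

\subsection{Soliton stability in the presence of a flat gain window}
\label{sec2}

The propagation model of Ref. \cite{PC2023} is
\begin{equation}
i\partial_z\psi+\partial_t^2\psi+2|\psi|^2\psi-\epsilon_q|\psi|^4\psi
=\tfrac i2\,g(-i\partial_t+\beta(z))\psi-i\epsilon_3|\psi|^2\psi+\epsilon_R\psi\,\partial_t|\psi|^2 .
\label{model}
\end{equation}
We consider it on the whole line. The window follows the frequency of the pulse, which we define by $\beta=-\langle\psi,-i\partial_t\psi\rangle/\|\psi\|^2$, where $\langle f_1,f_2\rangle=\int f_1^*f_2$. The hyperbolic-tangent profile of Ref. \cite{PC2023} can be written as
\begin{equation}
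g(\omega)=g_0-h(\omega),\qquad
h(\omega)=\frac{g_0+g_L}{1+e^{\rho(W+2\omega)}}+\frac{g_0+g_L}{1+e^{\rho(W-2\omega)}} .
\label{gain}
\end{equation}
It gives the gain $g_0$ in a window of width $W$ and the loss $g_L$ outside it. In the adiabatic theory \cite{PC2023}, a wide window with $g_0=\gamma_0\epsilon_3$ maintains the amplitude $\eta_0$, and the frequency drifts at the rate $a_0\epsilon_R$. With $\vartheta=\eta_0/\eta_m$,
\begin{align}
\gamma_0&=\frac{2\int Q^4}{\int Q^2}=4\eta_m^2\Big[1-\frac{\vartheta}{\mbox{arctanh}\,\vartheta}\Big],\nonumber\\
a_0&=\frac{\int[(Q^2)']^2}{\int Q^2}=\frac{4\eta_m^4}{3}\Big[\frac{3\vartheta-2\vartheta^3}{\mbox{arctanh}\,\vartheta}-3(1-\vartheta^2)\Big].
\label{adiab}
\end{align}

We fix $\epsilon_q,g_L,\rho>0$, a nonresonant $\eta_0$, and a number $0<\delta<1/2$. We study the limit $\epsilon_R\to0$ with
\begin{equation}
\epsilon_R^{2-\delta}\le\epsilon_3\le\epsilon_R/\delta,\qquad g_0=\gamma_0\epsilon_3,\qquad W=W_0\ln(1/\epsilon_R).
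\label{regime}
\end{equation}
Here $W_0$ is any fixed number above a bound that depends only on $\eta_0$ and $\rho$. As in Ref. \cite{PC2023}, $g_L$ is of order 1 and $W$ is large. The logarithmic growth of $W$ keeps the effect of $g_L$ on the soliton weak.

{\it The accelerating frame}. Let $x=t-az^2$ and $\psi=u(x,z)\exp[i(azx+\eta^2z+a^2z^3/3)]$. Then Eq. (\ref{model}) becomes
\begin{equation}
i\partial_zu={\cal G}(u)\equiv\big[D^2+\eta^2+ax+\tfrac i2g(D-\Omega[u])\big]u+{\cal N}(u),
\label{frame}
\end{equation}
where $\Omega[u]=\langle u,Du\rangle/\|u\|^2$ and
\[
{\cal N}(u)=\big(-2|u|^2+\epsilon_q|u|^4-i\epsilon_3|u|^2+\epsilon_R\partial_x|u|^2\big)u .
\]
An {\it accelerating soliton} is a nonzero localized solution of ${\cal G}(U)=0$. Inserting $u=U+v_1e^{-i\Lambda z}+v_2^*e^{i\Lambda^*z}$ and linearizing gives an eigenvalue problem $\cH v=\Lambda v$ in $L^2$. The growth rate is $\im\Lambda$. Shifts of phase, position, and frequency give a three-dimensional space ${\cal S}$ in the generalized kernel of $\cH$.

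We call $U$ {\it linearly stable} if $0$ is the only point of the spectrum with $\im\Lambda\ge0$ and the generalized kernel equals ${\cal S}$. We call it {\it linearly unstable} if some eigenvalue has $\im\Lambda>0$.

{\it The threshold}. Let $-\zeta_1>-\zeta_2>\dots$ be the zeros of the Airy function $\Ai$, and define
\begin{equation}
C_*=2\pi\Ai'(-\zeta_1)^2\,\frac{\tau(\eta_0)^2\,a_0^{4/3}}{\gamma_0},\qquad 2\pi\Ai'(-\zeta_1)^2=3.089\dots
\label{Cstar}
\end{equation}

\begin{theorem}\label{thm1}
Assume (\ref{regime}) and let $\epsilon_R$ be sufficiently small. Then Eq. (\ref{model}) has an accelerating soliton with $\eta=\eta_0+o(1)$, $a=[a_0+o(1)]\epsilon_R$, and $\|U-Q\|_{H^2}=O(\epsilon_R)$, which has the following properties.

(a) For each fixed $j\ge1$, as $\epsilon_R\to0$ there is an eigenvalue $\Lambda_j$ with
\begin{align}
\re\Lambda_j&=\eta^2+\zeta_ja^{2/3}+s(\eta)a+O(a^{4/3}),\nonumber\\
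\im\Lambda_j&=g_0/2-\pi\tau^2\Ai'(-\zeta_j)^2a^{4/3}+o(a^{4/3}).
\label{ladder}
\end{align}

(b) $U$ is linearly unstable if $\epsilon_3\ge(1+\delta)C_*\epsilon_R^{4/3}$, or if some internal mode at $\eta_0$ has $d(\phi)>0$.

(c) $U$ is linearly stable if $\epsilon_3\le(1-\delta)C_*\epsilon_R^{4/3}$ and every internal mode at $\eta_0$ has $d(\phi)<0$.
\end{theorem}

By Lemma \ref{lem1}(iii), for $\eta_0^2\le24\eta_m^2/25$ the threshold $C_*\epsilon_R^{4/3}$ holds without any spectral assumption.

{\it Physical interpretation}. The following picture explains the exponent, but is not used in the proofs. A slow wave leaves the soliton toward $x>0$ with frequency offset $k$. The potential $ax$ returns it after a distance $2k/a$, during which its power grows by the fraction $2kg_0/a$. Only the fraction $4\tau^2k^2$ then passes through the soliton and escapes to the lossy part of the spectrum. The wave therefore grows if $g_0>2\tau^2ka$. The slowest trapped wave has $k\simeq\zeta_1^{1/2}a^{1/3}$, which gives the power $4/3$.

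{\it Comparison with earlier results}. The values $\epsilon_q=0.5$ and $\eta_0=1.2$ of Ref. \cite{PC2023} give $\eta_0^2=24\eta_m^2/25$ exactly, so Theorem \ref{thm1} applies to that soliton. Part (c) proves that the method can stabilize it in the linear sense. Part (b) shows that stability is lost if $\epsilon_3$ and $\epsilon_R$ are decreased far enough at the ratio $1/4$ used there, although the adiabatic equilibrium remains stable. This does not contradict the simulation, which was done at the fixed value $\epsilon_R=0.04$.

For weak quintic nonlinearity, $\gamma_0\simeq4\eta_0^2/3$ and $a_0\simeq8\eta_0^4/15$, and Lemma \ref{lem1}(iv) gives
\begin{equation}
C_*\simeq5.07\,\epsilon_q^{-2}\eta_0^{-8/3}.
\end{equation}
Thus $C_*$ diverges in the integrable limit. The quintic term reduced pulse distortion in Ref. \cite{PC2023}, but it also produces the reflection that limits the admissible loss.

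\subsection{Soliton stability in the presence of a notched gain spectrum}
\label{sec3}

The trapped modes have spectral width of order $a^{1/3}$, while the soliton has spectral width of order 1. One can therefore withhold the gain from these modes at little cost to the soliton. Let $\chi$ be a smooth even function, nonincreasing in $|\omega|$, equal to 1 for $|\omega|\le1$ and to 0 for $|\omega|\ge2$. We keep $h$ and replace the profile (\ref{gain}) by
\begin{equation}
g(\omega)=\epsilon_3\gamma(\omega)-h(\omega),\qquad
\gamma(\omega)=\gamma_1\big[\chi(\omega_0\omega)-\chi(\omega/\omega_0)\big].
\label{notch}
\end{equation}
This is a broad gain band with a narrow central notch. We choose the constant $\gamma_1$ so that the net gain
\begin{equation}
B(\eta)=\langle Q,\gamma(D)Q\rangle-2\int Q^4dx
\label{B}
\end{equation}
vanishes at $\eta_0$.

\begin{theorem}\label{thm2}
Let $\eta_0$ be nonresonant, with $d(\phi)<0$ for every internal mode. In particular, any $\eta_0^2\le24\eta_m^2/25$ is allowed. For each sufficiently small $\omega_0>0$ there is $c_*>0$ with the following property. If (\ref{regime}) holds, $\epsilon_R\le c_*$, and $\epsilon_3\le c_*\epsilon_R$, then Eq. (\ref{model}) with the profile (\ref{notch}) has a linearly stable accelerating soliton. Its $\eta$, $a$, and $U$ obey the same estimates as in Theorem \ref{thm1}.
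\end{theorem}

{\it Summary}. Take $\eta_0^2\le24\eta_m^2/25$, fix a ratio $\epsilon_3/\epsilon_R\le c_*$, and let the perturbations be sufficiently weak. The flat and notched profiles give the same amplitude and frequency shift to leading order. The soliton is linearly unstable for the first profile and linearly stable for the second.

\section{Conclusions}
\label{conclusions}

We obtained a sharp criterion for stabilization of CQNLS solitons by frequency-dependent linear gain-loss and the Raman frequency shift. With a flat window, the stability boundary is $\epsilon_3\simeq C_*\epsilon_R^{4/3}$, and it is set by the lowest Airy mode trapped against the soliton. With a notched gain spectrum, stability extends to $\epsilon_3$ of order $\epsilon_R$.

Our results concern the spectrum of the linearized problem on the line, in the limit of weak perturbations. We did not prove nonlinear stability or estimate how small $\epsilon_R$ must be. For $\eta_0^2>24\eta_m^2/25$, we did not determine the signs of the numbers $d(\phi)$ or treat resonant amplitudes.

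\appendix

\section{Proof of Lemma \ref{lem1}}
\label{appA}

Let $Z=\epsilon_qQ^4$, $S=\partial_x-Q'/Q$, and
\begin{gather*}
L_+=D^2+\eta^2-6Q^2+5Z,\qquad L_-=D^2+\eta^2-2Q^2+Z=S^\dagger S,\\
M_+=D^2+\eta^2-Z/3=SS^\dagger,\qquad M_-=D^2+\eta^2+Z.
\end{gather*}
Both $M_\pm$ are nonnegative. Lemma 2 of Ref. \cite{Martel21}, in our normalization, states that $S^2L_+L_-=M_+M_-S^2$ for all $0<\eta<\eta_m$.

Let $\cH_0v=\Lambda v$ with $\Lambda>0$ and $v$ real, and put $q=v_1-v_2$. Then $L_-q=\Lambda(v_1+v_2)$ and $L_+L_-q=\Lambda^2q$. Hence $w_-=S^2q$ and $w_+=M_-w_-/\Lambda$ satisfy
\begin{equation}
M_+w_+=\Lambda w_-,\qquad M_-w_-=\Lambda w_+ .
\label{wpm}
\end{equation}
If $w_-=0$, then $q$ is a combination of $Q$ and $xQ$. In that case $L_+L_-q=0$, so $v=0$.

Since $V_0$ decays exponentially, solutions have the same asymptotic forms as for $V_0=0$. Call a solution {\it fast} at an end of the line if it is asymptotic there to a nonzero multiple of $(0,1)\exp[-(\eta^2+\Lambda)^{1/2}|x|]$. At such an end, $w_+/w_-\to-1$. At an end where $v$ is polynomially bounded, it differs from a free solution $(v_1,0)$ by exponentially small terms, so $w_+-w_-\to0$.

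{\it Parts (i) and (ii)}. We claim that a solution that is fast at $+\infty$ is not polynomially bounded at $-\infty$. Suppose otherwise, and let $(x_0,\infty)$ be the maximal interval on which $w_+w_-<0$. By Eq. (\ref{wpm}),
\[
\int_{x_0}^\infty w_\pm M_\pm w_\pm\,dx=\Lambda\int_{x_0}^\infty w_+w_-\,dx<0 .
\]
If $x_0$ is finite, one of $w_\pm$ vanishes at $x_0$, and extending it by zero contradicts $M_\pm\ge0$. If $x_0=-\infty$, then $w_+w_-<0$ and $w_+-w_-\to0$ force $w_\pm\to0$. The decay is then exponential, and the same contradiction follows. The claim also holds with the two ends exchanged, by parity.

For $\Lambda\ge\eta^2$, a nonzero solution that tends to zero at an end is fast there. This proves (i). A double eigenvalue in $(0,\eta^2)$ would have an eigenfunction that is fast at $+\infty$, so internal modes are simple. Finally, $\int(v_1^2-v_2^2)=\langle q,L_-q\rangle/\Lambda>0$.

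{\it Part (iii)}. Let $v$ be bounded and $0<\Lambda\le\eta^2$. Multiplying Eqs. (\ref{wpm}) by $w_+$ and $w_-$, adding, and integrating gives
\[
\int\big[w_+'^2+w_-'^2+(\eta^2-Z/3)w_+^2-2\Lambda w_+w_-+(\eta^2+Z)w_-^2\big]dx=0 .
\]
The last three terms form a quadratic form with determinant $\eta^4-\Lambda^4/\Lambda^2+Z(2\eta^2-Z)/3\ge Z(2\eta^2-Z)/3$. The maximum of $Z$ is $Z(0)=3\eta^2(1-c_\eta)/(1+c_\eta)$. It is at most $2\eta^2$ when $c_\eta\ge1/5$, that is, when $\eta^2\le24\eta_m^2/25$. The form is then positive definite for $x\neq0$, so $v=0$.

At $\Lambda=\eta^2$, the solutions that are bounded at a given end form a plane. It depends analytically on $\eta$, since it is given by a convergent Neumann series on a half-line. The resonant values are the zeros of the determinant formed from the two planes. This determinant is nonzero for small $\eta$, so its zeros are discrete.

{\it Part (iv)}. In the four-dimensional solution space, the solutions bounded at $-\infty$ have dimension 2, and those polynomially bounded at $+\infty$ have dimension 3. The intersection is nontrivial, and by nonresonance the slope at $+\infty$ is injective on it. This gives a unique real $Y$, continuous in $\eta$. Part (i) gives $\tau\ne0$.

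For $v=Y$, the functions $w_\pm$ tend to $\eta^2\tau$ at $-\infty$, have slope $\eta^2$ at $+\infty$, and satisfy
\[
(w_++w_-)''=Z(w_--w_+/3),\qquad (D^2+2\eta^2)(w_+-w_-)=Z(w_-+w_+/3).
\]
For small $\epsilon_q\eta^2$, iteration gives $w_\pm=\eta^2\tau[1+O(\epsilon_q\eta^2(1+\eta|x|))]$. Integrating the first equation gives $2\eta^2=\frac23\eta^2\tau\cdot\frac43\epsilon_q\eta^3[1+O(\epsilon_q\eta^2)]$, as claimed.

\section{Construction of the accelerating soliton}
\label{appB}

{\it Conventions}. We treat both profiles together by writing $g=\epsilon_3\gamma-h$, with $\gamma\equiv\gamma_0$ for the flat window. In that case $B(\eta_0)=0$ and $B'(\eta_0)<0$, because the expression for $\gamma_0$ in Eq. (\ref{adiab}) has a positive derivative in $\vartheta$. By dominated convergence, $B'(\eta_0)<0$ also holds for the notched profile with small $\omega_0$.

Throughout, $a$ is comparable to $\epsilon_R$, so $\epsilon_3=O(a)$ and $a^2=o(\epsilon_3)$. We write $\langle x\rangle=(1+x^2)^{1/2}$, $\|f\|_{H^l_n}=\|\langle x\rangle^nf\|_{H^l}$, and $L^2_n=H^0_n$. A Fourier multiplier with bounded derivatives is bounded on these spaces. We replace $\Omega[U]$ by a parameter $\nu$ with $|\nu|\le\epsilon_R^{1/2}$, and from now on $g$ and $h$ stand for $g(\omega-\nu)$ and $h(\omega-\nu)$.

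Call $f$ {\it regular} if $\hat f$ and each of its derivatives are $O(e^{-c|\omega|})$, with $c=\pi/(4\eta_0)$. The function $Q$ and all solutions of $\cH_0v=\Lambda v$ are analytic for $|\im x|<\pi/(2\eta)$. Hence $Q$, $V_0Y$, the generalized kernel, and $\phi$ and $V_0\phi$ for internal modes are all regular for $\eta$ near $\eta_0$. Equation (\ref{gain}) gives
\[
|h^{(j)}|\lesssim h\lesssim\min\big(1,e^{c'(|\omega|-W/2)}\big),\qquad c'=\min(\rho,c/2).
\]
We require $W_0\ge8/c'$. Then $h=O(a^2)$ for $|\omega|\le W/4$. Moreover, for regular $f$, both $h(D)f$ and $h'(D)f$ are $O(a^2)$ in every $H^l_n$.

{\it A rough resolvent bound}. Let $A=D^2+ax+\frac i2g(D)$, $R(E)=(A-E)^{-1}$, and $p(\omega)=\omega^2-E+\frac i2g(\omega)$. In Fourier space, $A-E=p+ia\partial_\omega$. For $\im E\ge-a$, the homogeneous solution grows as $\omega\to+\infty$, and
\begin{equation}
\widehat{RF}(\omega)=\frac ia\int_\omega^\infty\exp\Big[-\frac ia\int_\omega^{\omega'}p\Big]\hat F(\omega')\,d\omega' .
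\label{RF}
\end{equation}
The function $\im p+a$ is at most $Ca$, and it is negative for $|\omega|\ge W$. The kernel is therefore bounded by $a^{-1}e^{2CW}e^{-(\omega'-\omega)}$. Hence there is an integer $N$, independent of $l$ and $E$, with
\begin{equation}
\|R(E)\|_{H^l\to H^l}\lesssim a^{-N}.
\label{rough}
\end{equation}
We fix the weight $n=N+10$.

Let $J=n+2$. Let ${\cal X}$ be the space of functions with $x^jr\in H^{2J-2j}$ for $0\le j\le J$. Define ${\cal Y}$ in the same way, with the condition for $j=0$ weakened to $H^{2J-2}$. For $v=RF$ and $q=(1+D^2)^{-1}F$, we have
\[
v=q-R\,(ax+ig/2-E-1)q,\qquad axv=F-p(D)v .
\]
The first identity controls $v$ in $H^{2J}$, and the second controls $x^jv$ by induction. Thus $R(-\eta^2):{\cal Y}\to{\cal X}$ has norm $O(a^{-N'})$, where $N'=N+J$. The case $J=1$ shows that $v\in H^2\cap L^2_1$ whenever $F\in L^2_1$. The map ${\cal N}:{\cal X}\to{\cal Y}$ is a bounded polynomial, since ${\cal N}(r)$ is $r$ times an $H^{2J-1}$ function.

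{\it The fixed point}. Write $U=Q+w+r$, with $\re\langle iQ,w\rangle=\re\langle Q',w\rangle=0$, and let $\chi_a=\chi(a^{1/2}x)$. We solve
\begin{gather}
[D^2+\eta^2+ax\chi_a+\tfrac i2g](Q+w)+{\cal N}(Q+w+r)-{\cal N}(r)=i\alpha_1Q+\alpha_2Q',\label{weq}\\
r=-R(-\eta^2)\big[ax(1-\chi_a)(Q+w)+{\cal N}(r)\big]\label{req}
\end{gather}
for $w\in H^{2J}_{n'}$, $r\in{\cal X}$, and real $\alpha_1,\alpha_2$, where $n'=4N'+J+7$.

The leading linear part of Eq. (\ref{weq}) is $L_+\re w+iL_-\im w-i\alpha_1Q-\alpha_2Q'$. It is an isomorphism onto $H^{2J-2}_{n'}$, because the kernels of $L_+$ and $L_-$ are spanned by $Q'$ and $Q$. The remaining terms are $O(a)$ at $w=r=0$. For $w,r=O(a)$, their Lipschitz constant in $w$ is $O(a^{1/2}+W^{-2})$. Their Lipschitz constant in $r$ is $O(1)$, since every term contains the localized factor $Q+w$ or its derivative.

In Eq. (\ref{req}), multiplication by $ax(1-\chi_a)$ has norm $O(a^{2N'+3})$ from $H^{2J}_{n'}$ to ${\cal Y}$, and ${\cal N}(r)$ is at least cubic. The system is therefore a contraction on the ball $\|w\|+\epsilon_R^{-N'}\|r\|\le C\epsilon_R$ for large fixed $C$. Its solution satisfies
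\begin{equation}
\|U-Q\|_{H^2_{n+1}}=O(a),\qquad (A+\eta^2)U+{\cal N}(U)=i\alpha_1Q+\alpha_2Q' .
\label{Ueq}
\end{equation}
The solution is continuous in $(\eta,a,\nu)$ with values in $H^2$. Indeed, both spaces embed compactly in $H^2$, limits of solutions are solutions, and the solution in the ball is unique.

{\it Choice of the parameters}. Apply $\im\langle U,\cdot\rangle$ and $\re\langle U',\cdot\rangle$ to the left hand side of the equation in (\ref{Ueq}). Since $\gamma$ is even, the results are
\begin{align*}
f_1&=\tfrac12\langle U,gU\rangle-\epsilon_3\textstyle\int|U|^4=\tfrac12\epsilon_3[B(\eta)+o(1)],\\
f_2&=\tfrac12\epsilon_R\big[\textstyle\int[(Q^2)']^2-(a/\epsilon_R){\cal M}(\eta)+o(1)\big].
\end{align*}
On the right hand side, the same operations give an invertible linear function of $(\alpha_1,\alpha_2)$. Hence ${\cal G}(U)=0$ if $f_1=f_2=0$ and $\nu=\Omega[U]$.

We have $\Omega[U]=O(a)$. In the variables $(\eta,a/\epsilon_R,\nu/\epsilon_R^{1/2})$, the continuous map $(f_1/\epsilon_3,f_2/\epsilon_R,(\nu-\Omega[U])/\epsilon_R^{1/2})$ thus converges uniformly to a map with a nondegenerate zero at $(\eta_0,a_0,0)$. By Brouwer degree, it has zeros converging to that point. This proves the existence statements in both theorems.

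\section{Propagation of radiation in the accelerating frame}
\label{appC}

We denote by $e(D)$ any multiplier with $|e^{(j)}|\lesssim(a+h)\langle\omega\rangle^{-4}$. Such an operator has norm $o(1)$ from $L^2_n$ to $H^1_n$. It and its transpose are $O(a)$ on regular functions.

\subsection{Reduction to the Airy kernel}

Let $\tilde\chi$ be a smooth cutoff on whose support $|p|\gtrsim\langle\omega\rangle^2+|E|$. Iterating $R\tilde\chi=p^{-1}\tilde\chi-aRxp^{-1}\tilde\chi$ gives
\[
R\tilde\chi=\sum_{j=0}^{N}p^{-1}(-axp^{-1})^j\tilde\chi+R(-axp^{-1})^{N+1}\tilde\chi .
\]
By Eq. (\ref{rough}), $R\tilde\chi=\tilde\chi/p+O(a)$ from $L^2_n$ to $H^2$. The transposed expansion gives $\tilde\chi R=\tilde\chi/p+O(a)$ from $L^2_n$ to $H^2_{-n}$. If $\re E$ is negative and bounded away from zero, we can take $\tilde\chi=1$. Thus, for $\im E\ge-a$,
\begin{equation}
R(E)=(D^2-E)^{-1}+e(D)+O(a):\ L^2_n\to H^1 .
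\label{closed}
\end{equation}

Next let $\im E\ge0$ and $\re E\le\ell^2/16$. We take $\ell=1$ when proving Theorem \ref{thm1}(a). When proving stability we take $\ell=W/8$, and we then have
\begin{equation}
\epsilon_3|\gamma^{(j)}(\omega)|=o(a)\big(W^{-1}+\langle\omega\rangle^{-2}\big),\qquad j\ge0 .
\label{small}
\end{equation}
Define $m(\omega)=\exp[\chi(\omega/\ell)\int_0^\omega g/(2a)]$. The functions $m^{\pm1}-1$ and all their derivatives are uniformly bounded, and they are $o(1)$ under (\ref{small}).

Let $R^0=(D^2+ax-E)^{-1}$. Conjugation by $m(D)$ adds $iam'/m$ to $D^2+ax$. Hence $\tilde R=m^{-1}R^0m$ is the resolvent for the gain $2am'/m$, which is $O(a)$ and equals $g$ on $[-\ell,\ell]$. With $\chi_\ell=\chi(2D/\ell)$, Eq. (\ref{RF}) gives $\chi_\ell R\chi_\ell=\chi_\ell\tilde R\chi_\ell$ exactly. The other blocks are covered by the expansions above, with $\tilde\chi=1-\chi_\ell$. For $\tilde R$, the bound (\ref{Gbound}) below replaces (\ref{rough}). We obtain
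\begin{equation}
R(E)=m^{-1}R^0(E)\,m+e(D)+O(a):\ L^2_n\to H^1_{-n},
\label{glue}
\end{equation}
first for $\im E>0$ and then for $\im E=0$ by continuity.

\subsection{Asymptotics of the kernel}

Let $b=a^{1/3}$, $\zeta=E/b^2$, $\kappa=|E|^{1/2}+b$, and $\Ci=\mathrm{Bi}+i\Ai$, so that $\Ai\,\Ci'-\Ai'\Ci=1/\pi$. The kernel of $R^0$ is
\[
G(x,y)=\frac\pi b\,\Ai\big(b\max(x,y)-\zeta\big)\,\Ci\big(b\min(x,y)-\zeta\big).
\]
We use the standard asymptotics for large $X$ with $-\pi\le\arg X\le0$ \cite{DLMF}. With $\xi=\frac23X^{3/2}$, one has $\Ci\sim\pi^{-1/2}X^{-1/4}e^{\xi}$. Also, $2\pi^{1/2}X^{1/4}\Ai$ equals $e^{-\xi}[1+o(1)]$ away from $\arg X=-\pi$, and $e^{-\xi}[1-ie^{2\xi}+o(1)]$ near it, where $|e^{2\xi}|\le1$. These formulas can be differentiated, and $\Ci$ has no zeros in this half-plane. Since $\re\xi$ is nondecreasing along horizontal lines,
\begin{equation}
\kappa|G|+|\partial_xG|+|\partial_yG|\lesssim\langle x\rangle^{1/4}\langle y\rangle^{1/4}.
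\label{Gbound}
\end{equation}

{\it Nonzero limiting energy}. If $E\to E_*\notin[0,\infty)$, then $G$ tends to the kernel of $(D^2-E_*)^{-1}$. If $E\to k^2$ with $k>0$, then along a subsequence
\begin{equation}
G\to\frac{i}{2k}\big[e^{ik|x-y|}+\varrho\,e^{-ik(x+y)}\big],\qquad|\varrho|\le1 .
\label{mid}
\end{equation}
By Eq. (\ref{Gbound}) and dominated convergence, both limits hold in norm from $L^2_n$ to $H^1_{-n}$.

{\it Small energy}. Let $\kappa\to0$, and put
\[
c_0=G(0,0)=O(1/\kappa),\qquad\lambda=b\,\Ci'(-\zeta)/\Ci(-\zeta)=O(\kappa).
\]
The function $\tilde G=G+|x-y|/2$ satisfies $\partial_x^2\tilde G=(ax-E)G$, and likewise in $y$, with $|ax-E|\le\kappa^2\langle x\rangle$ up to a constant factor. By the Wronskian relation, its first derivatives at the origin equal $c_0\lambda-\frac12$, and its mixed derivative equals $c_0\lambda^2-\lambda$. Taylor's formula and the gradient bound in (\ref{Gbound}) give
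\[
G=-\max(x,y)+c_0(1+\lambda x)(1+\lambda y)-\lambda xy+O\big(\kappa^2(1+|c_0|)\langle x\rangle^6\langle y\rangle^6\big),
\]
with the same bound for the $x$ derivative of the remainder.

Convolution with $|x|$ commutes with $m(D)$. In the polynomial part, conjugation by $m(D)$ replaces $x,y$ by $\tilde x=x+i\mu$ and $\tilde y=y+i\mu$, where $\mu=m'(0)=g(0)/(2a)=O(1)$. Hence
\begin{gather}
R(E)=K+e(D)+O\big(\kappa^2(1+|c_0|)\big),\nonumber\\
K(x,y)=-\max(x,y)-i\mu+c_0(1+\lambda\tilde x)(1+\lambda\tilde y)-\lambda\tilde x\tilde y .
\label{K1}
\end{gather}
The Wronskian relation also gives $c_0/(1-c_0\lambda)=-\Ai(-\zeta)/[b\Ai'(-\zeta)]$. For bounded $c_0$, Eq. (\ref{K1}) therefore becomes
\begin{equation}
K=\tilde s-\max(x,y)-\lambda(x-\tilde s)(y-\tilde s)+O(\kappa^2),\qquad
\tilde s=-\frac{\Ai(-\zeta)}{b\,\Ai'(-\zeta)}-i\mu .
\label{K2}
\end{equation}

\subsection{High energies}

Assume (\ref{small}), $\im E\ge0$, and $\re E=k^2$ with $k\ge\ell/4=W/32$. We show that $v=R(E)F$ satisfies
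\begin{equation}
I\equiv\|v'\|_{L^2_{-1}}+k\|v\|_{L^2_{-1}}\lesssim\|F\|_{L^2_1}.
\label{high}
\end{equation}
Let $\Gamma=\im E-g/2$ and $\Gamma_1=\im E+h+a/W+a\langle\omega\rangle^{-2}$, so that $|\Gamma|\lesssim\Gamma_1$. Let
\[
\theta(\omega)=(k^2+\omega^2)^{1/2}\exp[34\arctan(\omega/W)+\arctan\omega].
\]
For $|\omega|\le W$ we have $\theta'/\theta\ge W^{-1}+\langle\omega\rangle^{-2}$, and for $|\omega|\ge W$ we have $h\ge g_L/2$. Therefore $\theta\Gamma+a\theta'/2\gtrsim\theta\Gamma_1\gtrsim a$ everywhere. Multiplying $p\hat v+ia\hat v'=\hat F$ by $\theta\hat v^*$ and integrating the imaginary part gives
\begin{equation}
a\|v\|^2+\int\theta\Gamma_1|\hat v|^2\lesssim\int(\theta\Gamma+a\theta'/2)|\hat v|^2=-\im\langle\theta(D)v,F\rangle\lesssim I\|F\|_{L^2_1}.
\label{diss}
\end{equation}
The last step holds because $\theta/(\omega+ik)$ and its derivative are bounded.

Next let $\varphi=\arctan(x/L)$. Pairing the equation for $v$ with $\varphi v'$ gives
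\begin{equation}
\tfrac12\int\varphi'(|v'|^2+k^2|v|^2)=\tfrac a2\int(x\varphi)'|v|^2+\re\langle\varphi v',F+i\Gamma(D)v\rangle .
\label{virial}
\end{equation}
The weight $\varpi=(\Gamma_1/\theta)^{1/2}$ satisfies $|\varpi'|\le C\varpi$. We fix $L>C+1$. In Fourier space, $\varphi$ acts by convolution with a multiple of the principal value of $e^{-L|\omega|}/\omega$. The kernel of $\varpi\varphi\varpi^{-1}-\varphi$ is thus $O(e^{-|\omega-\omega'|})$, so $\varpi\varphi\varpi^{-1}$ is bounded on $L^2$. Since $|\omega|\lesssim\theta$, it follows that $|\langle\varphi v',\Gamma v\rangle|\lesssim\int\theta\Gamma_1|\hat v|^2$. Equations (\ref{diss}) and (\ref{virial}) now give $I^2\lesssim I\|F\|_{L^2_1}$, which is Eq. (\ref{high}).

\section{Location of the eigenvalues}
\label{appD}

We have $\cH=\sigma_3[\mathrm{diag}(A,\bar A)+\eta^2+\cV]$, where $\bar A$ is the complex conjugate of $A$. The operator $\cV$ collects the linearizations of ${\cal N}$ and $\Omega$. By Eq. (\ref{Ueq}), $\cV=V_0+O(a)$ from $H^1_{-n}$ to $L^2_n$. The spectrum is symmetric under $\Lambda\to-\Lambda^*$, so we assume $\re\Lambda\ge0$. Put $E=\Lambda-\eta^2$ and
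\[
\bR(\Lambda)=\mathrm{diag}\big(R(E),(\bar A+\eta^2+\Lambda)^{-1}\big),\qquad
\bR_0(\Lambda)=(D^2+\eta^2-\sigma_3\Lambda)^{-1}.
\]
The second entry of $\bR$ is the conjugate of $R(-\eta^2-\Lambda^*)$, so Eq. (\ref{closed}) always applies to it.

The operator $\bR$ maps $L^2$ into $H^2_{-1}$, so $\cV\bR$ is compact. Hence the spectrum in $\im\Lambda\ge-a$ consists of eigenvalues. They are the points at which
\begin{equation}
F+\cV\bR(\Lambda)F=0
\label{BS}
\end{equation}
has a nonzero solution $F\in L^2_n$, and the eigenfunction is $v=\bR F$. Below, $(f_1,f_2)=\int f_1\cdot f_2$ is the bilinear pairing, and limits are taken along subsequences as $\epsilon_R\to0$.

\subsection{The trapped modes}

{\it Quantization condition}. Consider eigenvalues with $E\to0$ and $\im E\ge0$. We show that
\begin{equation}
-\frac{\Ai(-\zeta)}{b\,\Ai'(-\zeta)}=s+i\mu+\tau^2\lambda+o(\kappa).
\label{quant}
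\end{equation}
Let $\Phi=-V_0Y$. Let $\bK_{s'}$ be the diagonal operator whose first entry has kernel $s'-\max(x,y)$ and whose second entry is $(D^2+2\eta^2)^{-1}$. From $Y_1''=-\Phi_1$ and Eq. (\ref{Y}),
\begin{equation}
\int\Phi_1=-1,\qquad\int(x-s)\Phi_1=-\tau,\qquad Y=\bK_s\Phi .
\label{moments}
\end{equation}

Normalize $\|F\|=1$ and let $\alpha=c_0\int(1+\lambda\tilde y)F_1$. Since $\kappa^2c_0\to0$ and $a/\kappa\to0$, Eqs. (\ref{K1}) and (\ref{BS}) give
\[
F+V_0\bK_{-i\mu}F+\alpha V_0\,(1+\lambda\tilde x,0)^T=o(1).
\]
Hence $\alpha$ is bounded, and $F$ converges by compactness. The limit of $v$ is a nonzero solution of $\cH_0v=\eta_0^2v$. It is bounded at $-\infty$ and grows at most linearly, so it is a multiple of $Y$. After rescaling, $F-\Phi\to0$. Since $\int\Phi_1\ne0$ and $\alpha$ is bounded, $c_0$ is bounded. Equation (\ref{K2}) then applies, and the behavior at $+\infty$ gives $\tilde s-s\to0$.

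Now pair Eq. (\ref{BS}) with $Y$. Since $(Y,F)=(\Phi,\bK_sF)$, we get $(\Phi,(\bR-\bK_s)F)=O(a)$. The multipliers $e(D)$ contribute $O(a)$, because $\Phi$ is regular. Equations (\ref{K2}) and (\ref{moments}) yield
\[
(\tilde s-s)[1+o(1)]-\lambda[\tau^2+o(1)]=O(\kappa^2),
\]
which is Eq. (\ref{quant}).

{\it Proof of Theorem \ref{thm1}(a)}. Replacing $(g,E)$ by $(g+2a,E+ia)$ does not change $R$. We apply Eqs. (\ref{K2}) and (\ref{quant}) to the shifted pair, with $\ell=1$. Thus $b^2\zeta=E+ia$ and $\mu=1+g(0)/(2a)$. Let
\[
\zeta=\zeta_j+b(s'+i\mu),\qquad|s'-s|\le1/2 .
\]
Then $\im\zeta>0$, and $\tilde s=s'+O(b^2)$ because $\Ai''(-\zeta_j)=0$. It follows that $\cV\bR-V_0\bK_{s'}\to0$ uniformly on this disk.

By Lemma \ref{lem1}(iv) and nonresonance, $1+V_0\bK_{s'}$ is invertible exactly when $s'\ne s$. Suppose that $1+\cV\bR$ were invertible on the whole disk. Its inverse would be analytic and uniformly bounded on the boundary, and hence also at the center. This contradicts $(1+V_0\bK_s)\Phi=0$. So the disk contains an eigenvalue, and Eq. (\ref{quant}) gives $s'=s+\tau^2\lambda+o(b)$. By the Wronskian relation, as $\zeta\to\zeta_j$,
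\begin{equation}
\im\lambda=-b\,[\pi\Ai'(-\zeta_j)^2+o(1)].
\label{imlam}
\end{equation}
Since $E=b^2\zeta_j+as'+ig(0)/2$ and $g(0)=g_0+O(a^2)$, Eq. (\ref{ladder}) follows. The case $j=1$ proves the first assertion of part (b).

\subsection{The internal modes}

An internal mode at $\eta_0$ is simple, so it continues to a normalized mode $\phi$ at $\eta$, with eigenvalue $\Lambda_*$. The operator $1+V_0\bR_0(\Lambda_*)$ has kernel spanned by $F_*=-V_0\phi$. Its range is the set where $(\phi,\cdot)=0$, which does not contain $\sigma_3\phi$. By Eq. (\ref{closed}), for $\Lambda$ near $\Lambda_*$ with $\im\Lambda>-a$, the problem
\[
F+\cV\bR F=f\sigma_3\phi,\qquad F-F_*\perp F_*
\]
has a unique solution $(F,f)$, analytic in $\Lambda$. The eigenvalues are the zeros of $f$.

Since $F_*$ is regular, $v=\bR F=\phi+O(a+|\Lambda-\Lambda_*|)$ in $H^1$. Pairing $(\cH-\Lambda)v=f\phi$ with $\sigma_3\phi$ gives
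\[
f=\Delta-(\Lambda-\Lambda_*)+O(a^2+|\Lambda-\Lambda_*|^2),\qquad\Delta=(\sigma_3\phi,(\cH-\cH_0)\phi)=O(a).
\]
The potential $ax$ and the conservative nonlinearities contribute real numbers to $\Delta$. The Raman contribution is real up to $O(a^2)$, and the terms containing $h$ are $O(a^2)$. For the flat window, the gain and the cubic loss give
\[
\im\Delta=\frac{g_0}2-2\epsilon_3\int Q^2(\phi_1^2-\phi_2^2)+O(a^2)=\epsilon_3[d(\phi)+o(1)].
\]
For the notched profile, $\im\Delta/\epsilon_3$ also contains integrals of $\gamma-\gamma_0$ and $\gamma'$ against fixed Schwartz functions. These tend to zero with $\omega_0$, the latter after integration by parts.

Every eigenvalue that approaches $\Lambda_*$ equals $\Lambda_*+\Delta+O(a^2)$. If $d(\phi)<0$, it therefore has $\im\Lambda<0$. If $d(\phi)>0$, Rouch\'e's theorem on the disk $|\Lambda-\Lambda_*-\Delta|\le a/2$ gives such an eigenvalue, and it has $\im\Lambda>0$. This completes the proof of Theorem \ref{thm1}(b).

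\subsection{Proof of stability}

Suppose that Theorem \ref{thm1}(c) or Theorem \ref{thm2} fails. Then there is a sequence of solitons that are not linearly stable, with $\epsilon_R\to0$. For Theorem \ref{thm2} we also have $\epsilon_3/\epsilon_R\to0$. In both cases Eq. (\ref{small}) holds. Each soliton has a nonzero eigenvalue with $\im\Lambda\ge0$, or a vector $v\notin{\cal S}$ with $\cH v\in{\cal S}$. In the latter case we set $\Lambda=0$. We exclude every possible limit of $\Lambda$.

{\it (1) $|\Lambda|\to\infty$}. By Eqs. (\ref{closed}), (\ref{glue}), (\ref{Gbound}), and (\ref{high}), $\bR$ is bounded from $L^2_n$ to $H^1_{-n}$ and tends to zero from $L^2_n$ to $L^2_{-n}$. Hence $\|\cV\bR\|\to0$, which contradicts Eq. (\ref{BS}).

{\it (2) $E\to k^2>0$}. Since $m\to1$, Eq. (\ref{mid}) and compactness give a nonzero bounded solution of $\cH_0v=(\eta_0^2+k^2)v$. Its second component decays. Its first component behaves like $Te^{-ikx}$ at $-\infty$ and like $C(e^{ikx}+\varrho e^{-ikx})$ at $+\infty$. The current $\im(v^*\cdot v')$ is constant, so $|C|^2(1-|\varrho|^2)=-|T|^2$. Thus $T=0$, which contradicts Lemma \ref{lem1}(i).

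{\it (3) $E\to0$}. The left hand side of Eq. (\ref{quant}) has nonnegative imaginary part, because
\[
\im[\Ai'(-\zeta)\Ai(-\zeta)^*]=\im\zeta\int_0^\infty|\Ai(x-\zeta)|^2dx .
\]
Therefore
\begin{equation}
-\tau^2\,\im\lambda\le\mu+o(\kappa).
\label{contra}
\end{equation}
On the other hand, the hypothesis of Theorem \ref{thm1}(c) gives $\mu\le[1-\delta+o(1)]\pi\tau^2\Ai'(-\zeta_1)^2b$. For the notched profile, $\mu\le0$. Equation (\ref{quant}) also shows that $\Ai(-\zeta)/\Ai'(-\zeta)=O(b)$.

If $\zeta$ is bounded, it follows that $\zeta\to\zeta_j$ for some $j$. The numbers $\Ai'(-\zeta_j)^2$ increase with $j$, since $\Ai'(-\zeta)^2+\zeta\Ai(-\zeta)^2$ has derivative $\Ai(-\zeta)^2$. Equation (\ref{imlam}) then contradicts Eq. (\ref{contra}).

If $|\zeta|\to\infty$, then $\Ai/\Ai'=o(|\zeta|^{-1/2})$, and the Airy asymptotics force $\arg\zeta\to0$. Hence $\lambda=-i\kappa[1+o(1)]$, while $b=o(\kappa)$. Since $\tau\ne0$, this again contradicts Eq. (\ref{contra}).

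{\it (4) $\Lambda$ tends to a nonzero point outside $[\eta_0^2,\infty)$}. The limit of Eq. (\ref{BS}) shows that this point is an eigenvalue of $\cH_0$. It therefore belongs to an internal mode. The preceding subsection excludes this, since $d(\phi)<0$.

{\it (5) $\Lambda\to0$}. The space ${\cal S}$ is spanned by the vectors $(f,f^*)$ with $f=iU$, $U'$, and $ixU$. The generator $-i\cH$ maps them to the vectors with $f=0$, $iaU$, and $-2U'$. So $\cH$ is nilpotent on ${\cal S}$, and $v\notin{\cal S}$. Subtracting the orthogonal projection on ${\cal S}$, we may assume
\[
v\perp{\cal S},\qquad(\cH-\Lambda)v=\Xi\in{\cal S},\qquad\|v\|_{H^1}+\|\Xi\|=1 .
\]
Then $v=\bR F$, where $F=\sigma_3\Xi-\cV v$ is bounded in $L^2_n$. Let ${\cal S}_0$ be the space ${\cal S}$ with $U$ replaced by $Q$. By Eq. (\ref{closed}), $v$ converges in $H^1$ to a nonzero vector that is orthogonal to ${\cal S}_0$ and is mapped into ${\cal S}_0$ by $\cH_0$. Modulo ${\cal S}_0$, this vector is $c_1(\partial_\eta Q,\partial_\eta Q)$ with $c_1\ne0$.

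We now use the exact power balance
\[
2\,\im\langle u,{\cal G}(u)\rangle={\cal B}(u)\equiv\langle u,g(D+\nu-\Omega[u])u\rangle-2\epsilon_3\int|u|^4 .
\]
Let $P'$ and ${\cal B}'$ be the differentials of $\|u\|^2$ and ${\cal B}$ at $U$, extended linearly to pairs. Both vanish on ${\cal S}$ by symmetry. Differentiating the balance at $U$ gives
\begin{equation}
-i\Lambda P'[v]={\cal B}'[v].
\label{mass}
\end{equation}
Here $P'[v]\to c_1{\cal M}'(\eta_0)\ne0$ and ${\cal B}'=O(a)$. Hence $\Lambda=O(a)$. Writing $\Xi=\Xi_0+O(a)$ with $\Xi_0\in{\cal S}_0$, we obtain
\[
F+V_0\bR_0(0)F-\sigma_3\Xi_0=-V_0e(D)F+O(a).
\]
The left hand side is a Fredholm operator acting on $(F,\Xi_0)$. Its kernel consists of the pairs for which $\bR_0(0)F$ lies in the generalized kernel of $\cH_0$ and is mapped to $\Xi_0$. These $F$ are regular. The distance $d_1$ from $(F,\Xi_0)$ to the kernel therefore satisfies $d_1\lesssim a+o(d_1)$, so $d_1=O(a)$.

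Thus $v=v_0+O(a)$ in $H^1$, with $v_0$ in the generalized kernel of $\cH_0$. The terms of ${\cal B}'[v_0]$ that contain $h$ are $O(a^2)$. Since $\gamma$ is even, the limit of the other terms, divided by $\epsilon_3$, vanishes on ${\cal S}_0$. It follows that ${\cal B}'[v]=\epsilon_3[c_1B'(\eta_0)+o(1)]$, and Eq. (\ref{mass}) gives
\[
-i\Lambda/\epsilon_3\to B'(\eta_0)/{\cal M}'(\eta_0)<0 .
\]
This contradicts $\im\Lambda\ge0$, and completes the proofs of Theorems \ref{thm1} and \ref{thm2}.

\end{document}
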